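\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title[The radius of convergence of elliptic hypergeometric series]
{Infinite elliptic hypergeometric series:\\
a short proof of the formula for\\ the radius of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We give a short proof of the Krotkov--Spiridonov formula for the radius of convergence of
infinite elliptic hypergeometric series. The integral behind this formula is determined by a
reflection symmetry and the equation $a''=\mathrm{const}$, so that dilogarithms,
modular transformations and a separation into cases are not needed. The same argument yields the
elliptic Hardy--Littlewood criterion in a sharp form and convergent very-well poised
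${}_{r+1}V_r$-series for every $r\geq 8$.
\end{abstract}

\tableofcontents

\section{Introduction}

For ordinary hypergeometric series, and for $q$-hypergeometric series with $|q|<1$, the radius of
convergence is found from the ratio test. For $|q|=1$ the ratio of neighbouring coefficients oscillates,
and the answer may depend on the arithmetic nature of $q$. This was discovered by Hardy and
Littlewood \cite{HL} and studied further in \cite{DLPS,Petr}. Elliptic hypergeometric series
appeared as terminating sums in the work of Frenkel and Turaev \cite{FT} and were defined in general in
\cite{spi:theta}. For them the ratio is an elliptic function of the summation index, and the
oscillation is present whether or not $|q|=1$.

Krotkov and Spiridonov \cite[Theorem 5]{KS} found the radius of convergence when the powers of $q$
fill densely a closed line on the torus $\CC^\times/p^\ZZ$. They also extended the formula to series with
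small denominators, under the Hardy--Littlewood condition, and applied it to very-well poised series.
Their first step, which we keep, is to replace a sum by an integral using Weyl's theorem. The main
work is then to integrate $\log|\theta|$ along the line. In \cite{KS} the theta product
is unfolded into integrals over a half-line, these are split according to the size of the parameter
and expressed through dilogarithms, and the dilogarithms are summed over roots of unity and converted
to Bernoulli polynomials. Horizontal lines require a separate computation with the modular
transformation. The subsequent paper \cite{spi:versus} relies on the same evaluation, and we know of no
other proof.

In the present paper this computation is avoided. After a quadratic term is subtracted,
$\log|\theta|$ becomes an even doubly periodic function with constant Laplacian. Its mean along
a closed line is therefore a symmetric parabola in the transversal coordinate. The only unknown
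coefficient of the parabola is the constant term, and it cancels between the numerator and the denominator
of the series. The resulting proof of \cite[Theorem 5]{KS} occupies Section~3.
In Sections~4 and~5 we obtain the two extensions mentioned above, with the exact radius
for every irrational rotation number. The formal difference equations of \cite{KS} are independent of these
questions and are not considered here.

The doubly periodic function in question is classical. Up to normalization it is the Green function of the
torus \cite{LW}, or the archimedean N\'eron function \cite[Chapter VI]{Sil}, and averaging a Green function
over the fibres of a projection is a standard device of potential theory. Our contribution is their
application to the convergence problem. All the properties of this function that we need are proved below.

\section{Elliptic hypergeometric series}

Let $p=e^{2\pi i\tau}$, $\eta:=\im\tau>0$, and $\Lambda:=\ZZ+\ZZ\tau$. The theta function
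$$
\theta(u;p):=\prod_{j=0}^\infty(1-up^j)(1-u^{-1}p^{j+1})
$$
is holomorphic on $\CC^\times$. Its zeros are simple and form the set $p^\ZZ$, and a rearrangement of the
factors gives
\begin{equation}
\theta(pu;p)=\theta(u^{-1};p)=-u^{-1}\theta(u;p).
\label{trafo}\end{equation}
Nothing else about $\theta$ will be used. Put $\theta(t;p;q)_n:=\prod_{j=0}^{n-1}\theta(tq^j;p)$.
The elliptic hypergeometric series is
\begin{equation}
{}_{r+1}E_r=\sum_{n=0}^\infty c_nz^n,\qquad
c_n=\prod_{k=0}^r\frac{\theta(t_k;p;q)_n}{\theta(w_k;p;q)_n},\qquad w_0=q,
\label{E}\end{equation}
where the parameters $t_k,w_k\in\CC^\times$ obey the balancing condition
\begin{equation}
\prod_{k=0}^rt_k=\prod_{k=0}^rw_k.
\label{balance}\end{equation}
We write $r_c$ for the radius of convergence, so that
$\log r_c^{-1}=\limsup_{n\to\infty}\frac1n\log|c_n|$.

Following \cite{KS}, we assume throughout that
\begin{equation}
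q=e^{2\pi i\chi\omega},\qquad \omega=N+M\tau,\qquad N,M\in\ZZ,\quad \gcd(N,M)=1,
\quad \chi\in\RR\setminus\mathbb{Q}.
\label{q}\end{equation}
(A common factor of $N$ and $M$ can always be moved into $\chi$.) We also set
$q^\RR:=\{e^{2\pi is\omega}: s\in\RR\}$.

As a coordinate transversal to $\omega$ we take the real linear function
$$
\varphi(x):=\frac{\im(\omega\bar x)}{\eta},\qquad x\in\CC.
$$
Its kernel is $\RR\omega$, its gradient has length $|\omega|/\eta$, and $\varphi(m+n\tau)=Mm-Nn$
for $m,n\in\ZZ$. Since $N$ and $M$ are coprime,
\begin{equation}
\varphi(\Lambda)=\ZZ,\qquad \Lambda\cap\RR\omega=\ZZ\omega.
\label{lattice}\end{equation}
Hence for $t=e^{2\pi ix}$ the fractional part
\begin{equation}
\gamma(t):=\{\varphi(x)\}=\bigg\{\frac{\mathrm{Re}(\omega\,\overline{\log t})}{2\pi\eta}\bigg\}
\label{gamma}\end{equation}
does not depend on the choice of $x$, and it vanishes exactly when $t\in q^\RR p^\ZZ$. We say that $t$ is
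\emph{off the line} if $\gamma(t)\neq0$. For the parameters of the series this is the hypothesis
of \cite{KS}, where the theta factors are required to have no zeros on the segment joining $0$ and $\omega$.
Finally, denote
\begin{equation}
\alpha_k:=\gamma(w_k),\qquad \beta_k:=\gamma(t_k),\qquad
\kappa:=\frac{\pi\eta}{|\omega|^2}=\frac{\pi\,\im\tau}{|N+M\tau|^2}.
\label{notation}\end{equation}

\section{Convergence of the series with $t_0=q$}

Define
$$
G(u):=\log|\theta(u;p)|-P(\log|u|),\qquad P(L):=\frac{L^2}{4\pi\eta}+\frac L2.
$$
Since $P(L-2\pi\eta)=P(-L)=P(L)-L$, relations \eqref{trafo} give $G(pu)=G(u^{-1})=G(u)$.
Thus the function $g(x):=G(e^{2\pi ix})$ is even and $\Lambda$-periodic. Outside $\Lambda$ the term
$\log|\theta(e^{2\pi ix};p)|$ is harmonic, while $\log|e^{2\pi ix}|=-2\pi\,\im x$. So $g$ is smooth there, and
its Laplacian is $\Delta g=-2\pi/\eta$.

\medskip
\textbf{Lemma 1}. There is a constant $C$ such that, whenever $y:=\{\varphi(x)\}\neq0$,
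\begin{equation}
\int_0^1g(x+s\omega)\,ds=C+\kappa\,y(1-y).
\label{mean}\end{equation}

\noindent\textit{Proof}. Denote the integral by $A(x)$. By \eqref{lattice} the path of integration
misses $\Lambda$, so $A$ is smooth and we may differentiate under the integral sign. The integrand has period $1$
in $s$. Therefore $A$ is constant in the direction $\omega$, that is, $A(x)=a(\varphi(x))$ for a smooth function $a$ on
$\RR\setminus\ZZ$. The periodicity, the evenness and the Laplacian of $g$ pass to $A$, and they give, respectively,
$$
a(y+1)=a(y),\qquad a(-y)=a(y),\qquad \frac{|\omega|^2}{\eta^2}\,a''(y)=-\frac{2\pi}{\eta}.
$$
So on the interval $(0,1)$ the function $a$ is a quadratic polynomial with leading coefficient $-\kappa$ which is
invariant under $y\to1-y$. This is \eqref{mean}. \hfill$\Box$

\medskip
Weyl's theorem \cite{KN} states that $\frac1n\sum_{j=0}^{n-1}f(j\chi)\to\int_0^1f(s)\,ds$ for irrational $\chi$ and
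any continuous function $f$ of period $1$. If $t=e^{2\pi ix}$ is off the line, it applies to $f(s)=g(x+s\omega)$,
and Lemma 1 yields
\begin{equation}
S_n(t):=\frac1n\sum_{j=0}^{n-1}G(tq^j)\ \longrightarrow\ C+\kappa\,\gamma(t)(1-\gamma(t)),\qquad n\to\infty.
\label{weyl}\end{equation}

Next, \eqref{balance} gives $\sum_k\log|t_k|=\sum_k\log|w_k|$. Hence for every $u\in\CC^\times$
$$
\sum_{k=0}^r\big(P(\log|t_ku|)-P(\log|w_ku|)\big)=\sum_{k=0}^r\frac{\log^2|t_k|-\log^2|w_k|}{4\pi\eta}.
$$
Substituting $\log|\theta|=G+P$ into \eqref{E}, we obtain the exact identity
\begin{equation}
\frac1n\log|c_n|=\sum_{k=0}^r\bigg(\frac{\log^2|t_k|-\log^2|w_k|}{4\pi\eta}+S_n(t_k)-S_n(w_k)\bigg).
\label{exact}\end{equation}
The theorem of Krotkov and Spiridonov follows at once.

\medskip
\textbf{Theorem 2}. Let $q$ be as in \eqref{q}, let $t_0=q$, and let $t_1,\ldots,t_r,w_1,\ldots,w_r$ be off
the line. Then the radius of convergence of the balanced series \eqref{E} is given by
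\begin{equation}
\log r_c^{-1}=\sum_{k=1}^r\bigg(\frac{\log^2|t_k|-\log^2|w_k|}{4\pi\,\im\tau}
+\frac{\pi\,\im\tau}{|N+M\tau|^2}\big(\alpha_k(\alpha_k-1)-\beta_k(\beta_k-1)\big)\bigg).
\label{radius}\end{equation}

\noindent\textit{Proof}. The term $k=0$ in \eqref{exact} is zero. Apply \eqref{weyl} to the other terms.
The constant $C$ cancels in each of them. \hfill$\Box$

\section{The general case $t_0\neq q$}

For $t_0\neq q$ the sum $S_n(w_0)=S_n(q)$ survives in \eqref{exact}. It samples $g$ on a line passing through
the singularities, so \eqref{weyl} does not apply. Put
$$
\xi:=e^{2\pi i\chi},\qquad (\xi;\xi)_n:=\prod_{j=1}^n(1-\xi^j),\qquad
\rho:=\liminf_{n\to\infty}|1-\xi^n|^{1/n}\in[0,1].
$$
The Hardy--Littlewood condition imposed in \cite[Section 5]{KS} is $\rho=1$. It holds for almost all $\chi$, and
it is equivalent to $Q_k^{-1}\log Q_{k+1}\to0$, where $Q_k$ are the denominators of the continued fraction convergents of $\chi$.
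We shall not impose it. The next lemma and the identity \eqref{HLid} on which it rests go back to Hardy and
Littlewood \cite{HL}; see also \cite{DLPS}. We include the proof for completeness.

\medskip
\textbf{Lemma 3}. For every irrational $\chi$ one has $\liminf_{n\to\infty}|(\xi;\xi)_n|^{1/n}=\rho$.

\medskip
\noindent\textit{Proof}. The left-hand side is the radius of convergence $R$ of the series
$F(z)=\sum_{n\geq0}z^n/(\xi;\xi)_n$. Comparison of coefficients shows that $F(\xi z)=(1-z)F(z)$. Taking formal
logarithms in this equation, we find
\begin{equation}
\log F(z)=\sum_{n=1}^\infty\frac{z^n}{n(1-\xi^n)}.
\label{HLid}\end{equation}
The last series has radius of convergence $\rho$, so $R\geq\rho$. Conversely, $F$ has no zeros in the disc
$|z|<R$. Indeed, $F(0)=1$, and a zero $z_0\neq0$ would produce infinitely many zeros $\xi^jz_0$, $j\geq0$, on one circle inside
the disc. So $\log F$ is holomorphic for $|z|<R$, and $\rho\geq R$. \hfill$\Box$

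\medskip
We now separate the singularity of $g$. By \eqref{lattice} the points of $\Lambda$ in the strip $|\varphi(x)|<1$
are the points of $\ZZ\omega$, and these are the zeros, all simple, of $1-e^{-2\pi ix/\omega}$. Hence
$$
h(x):=g(x)-\log|1-e^{-2\pi ix/\omega}|
$$
extends to a continuous $\omega$-periodic function on this strip. For $0<\varphi(x)<1$ we have
$|e^{-2\pi ix/\omega}|=e^{-2\kappa\varphi(x)}<1$. By the mean value property the subtracted logarithm then has mean zero along
$x+\RR\omega$, so \eqref{mean} holds with $h$ in place of $g$. Letting $x\to0$ with $\varphi(x)>0$, we get
$\int_0^1h(s\omega)\,ds=C$. Since
$$
S_n(q)=\frac1n\sum_{j=1}^nh(j\chi\omega)+\frac1n\log|(\xi;\xi)_n|,
$$
Weyl's theorem and Lemma 3 give
\begin{equation}
\liminf_{n\to\infty}S_n(q)=C+\log\rho,
\label{sing}\end{equation}
where $\log0=-\infty$. This leads to the following statement, in which $\alpha_0=\gamma(q)=0$.

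\medskip
\textbf{Theorem 4}. Let $q$ be as in \eqref{q}, and let $t_0,\ldots,t_r,w_1,\ldots,w_r$ be off the line. Then for the
balanced series \eqref{E}
\begin{equation}
\log r_c^{-1}=\log\rho^{-1}+\sum_{k=0}^r\bigg(\frac{\log^2|t_k|-\log^2|w_k|}{4\pi\eta}
+\kappa\big(\alpha_k(\alpha_k-1)-\beta_k(\beta_k-1)\big)\bigg).
\label{radius_gen}\end{equation}
In particular, $r_c>0$ if and only if $\rho>0$.

\medskip
\noindent\textit{Proof}. By \eqref{weyl} every term of \eqref{exact} other than $-S_n(q)$ has a finite limit. Take the upper limit
and use \eqref{sing}. The constant $C$ cancels again. \hfill$\Box$

\medskip
\textit{Remark}. For $\rho=1$ this is the formula of \cite[Section 5]{KS}. Theorem 4 shows that the
Hardy--Littlewood condition is also necessary for that formula to hold.

\section{Very-well poised series}

Let $w_k=qt_0/t_k$ for $k=0,\ldots,r-4$, so that again $w_0=q$. The series ${}_{r+1}V_r$ is the value at $z=1$ of
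\begin{equation}
\sum_{n=0}^\infty v_nz^n,\qquad
v_n=q^n\,\frac{\theta(t_0q^{2n};p)}{\theta(t_0;p)}\prod_{k=0}^{r-4}\frac{\theta(t_k;p;q)_n}{\theta(w_k;p;q)_n}.
\label{V}\end{equation}
Its balancing condition is
\begin{equation}
\prod_{k=1}^{r-4}t_k=\nu\,t_0^{(r-5)/2}q^{(r-7)/2},\qquad \nu=\pm1,
\label{Vbalance}\end{equation}
with $\nu=1$ for odd $r$, and it implies $\prod_{k=0}^{r-4}t_k/w_k=q^{-4}$. Assume that all $t_k$ and all $w_k$ with $k\geq1$ are off the line.

Substitute $\log|\theta|=G+P$ into $\log|v_{j+1}/v_j|$ and put $\ell=\log|q|$, $B=\log|t_0q^{2j+1}|$. Since
$P(L)-P(L')=(L-L')(L+L'+2\pi\eta)/(4\pi\eta)$, the terms not containing $G$ add up to
$$
\ell+\frac{2\ell(2B+2\pi\eta)}{4\pi\eta}-\frac{4\ell(B+2\pi\eta)}{4\pi\eta}=0.
$$
The three summands here come from the three factors of $v_n$. Consequently,
$$
\frac1n\log|v_n|=\frac{G(t_0q^{2n})-G(t_0)}{n}+\sum_{k=0}^{r-4}\big(S_n(t_k)-S_n(w_k)\big).
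$$
The first term tends to zero, because $G$ is bounded on $t_0q^\RR$. From \eqref{weyl} and \eqref{sing} we conclude
that the radius of convergence of \eqref{V} satisfies
\begin{equation}
\log r_c^{-1}=\log\rho^{-1}+\kappa\sum_{k=0}^{r-4}\big(\alpha_k(\alpha_k-1)-\beta_k(\beta_k-1)\big).
\label{Vradius}\end{equation}
For $\rho=1$ this agrees with \cite{spi:versus}, where it was pointed out that the additional term $M\log|q|$ in the
corresponding formula of \cite{KS} is erroneous.

Convergent ${}_{r+1}V_r$-series were also obtained in \cite{KS}, independently of that term, by specializing the parameters
so as to cancel the very-well poised factor. Formula \eqref{Vradius} gives examples directly. Let $m=r-4\geq4$, and choose positive numbers
$\delta,\varepsilon_1,\ldots,\varepsilon_m$ with
\begin{equation}
\varepsilon_1+\ldots+\varepsilon_m+\tfrac12(m-1)\delta=1.
\label{eps}\end{equation}
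Put $b=2\pi\eta/\bar\omega$, so that $\gamma(e^{by})=\{y\}$ for real $y$, and take
\begin{equation}
t_0=e^{b\delta},\qquad t_k=e^{-b\varepsilon_k}\quad(1\leq k<m),\qquad t_m=q^{(r-7)/2}e^{b(1-\varepsilon_m)}.
\label{example}\end{equation}
Then \eqref{Vbalance} holds with $\nu=1$, $t_0^{1/2}=e^{b\delta/2}$ and $q^{1/2}=e^{\pi i\chi\omega}$. We have
$\beta_0=\delta$ and, for $k\geq1$, $\beta_k=1-\varepsilon_k$ and $\alpha_k=\delta+\varepsilon_k$. By \eqref{eps} all these
numbers lie in $(0,1)$, and the sum in \eqref{Vradius} equals
$$
\delta(1-\delta)+\sum_{k=1}^m\delta(2\varepsilon_k+\delta-1)=(3-m)\delta=-(r-7)\delta.
$$
We have proved the following.

\medskip
\textbf{Corollary 5}. For $r\geq8$, $q$ as in \eqref{q} and the parameters \eqref{example}, the series \eqref{V} has radius of
convergence $r_c=\rho\,e^{(r-7)\kappa\delta}$. In particular, under the Hardy--Littlewood condition the non-terminating
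series ${}_{r+1}V_r$ converges absolutely.

\medskip
The identity \eqref{exact} does not depend on the special form \eqref{q} of $q$. When the powers of $q$ are dense in the whole torus,
it reduces the convergence problem raised in \cite{KS,spi:versus} to the behaviour of the averages $S_n$ of the single
function $G$. Every orbit then comes arbitrarily close to the singularity of $G$, and we do not treat this case here.

\end{document}
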